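\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ack}{Acknowledgments}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ex}{\operatorname{Ex}}

\begin{document}

\title[Relative MMP without $\Q$-factoriality: a short proof]
{A short proof of Koll\'ar's theorem on the relative MMP without
$\Q$-factoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar described the steps and the output of a relative minimal model program
that is scaled by a general exceptional divisor. We give a simpler proof, over
any normal, Noetherian base. The scaling number of a step determines the
intersection numbers on both sides of that step, up to a factor. Comparing the
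two sides rules out mixed steps.
\end{abstract}

\maketitle

Let $g:X\to Y$ be a projective, birational morphism and $(X,\Theta)$ a dlt pair
such that $K_X+\Theta$ is numerically equivalent over $Y$ to an exceptional
divisor $E_\Theta$. A step of the MMP with scaling of a divisor $H$ consists of
a real number $r_j$ and two morphisms
$$
X^j\stackrel{\phi_j}{\longrightarrow} Z^j
\stackrel{\psi_j}{\longleftarrow} X^{j+1}.
$$
Without $\Q$-factoriality a step can be {\it mixed}: $\phi_j$ contracts a
divisor, and yet $\psi_j$ is not an isomorphism. Koll\'ar \cite[Thm.~2]{Kol}
showed that this does not happen for a general exceptional $H=\sum h_iE_i$. His
proof pushes the $E_i$ down to $Z^j$ and checks, after each divisorial
contraction, that they are still $\Q$-Cartier.

The proof below does not study the divisors $E_i$ on $Z^j$ at all. It rests on
two observations.
\begin{itemize}
\item On every $X^j$ the transform of $H$ is $\R$-Cartier, and its coefficients
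are still among the $h_i$. So its components are $\Q$-Cartier, whatever the
earlier steps were.
\item We can therefore intersect the $E_i$ with a curve $C$ contracted by
{\it either} $\phi_j$ or $\psi_j$. In both cases the ratios
$(E_i\cdot C)/(E_\Theta\cdot C)$ are the coordinates of the number $-1/r_j$ with
respect to the $h_i$. If $\phi_j$ contracts $E_k$, then the $k$th coordinate is
nonzero, while a curve contracted by $\psi_j$ would make it zero.
\end{itemize}
Section~1 contains the proof. Section~2 derives the variant that is used when
the steps have yet to be constructed.

\begin{ack}
Theorem~\ref{main.thm} is due to Koll\'ar. The proportionality of the curves
contracted by $\phi_j$, and the argument that finds a $\phi_j$-ample component
in the small case, are taken from \cite{Kol}. The former is also used by
Villalobos-Paz \cite[Lem.~3.1]{VP}. Earlier, Hashizume and Hu
\cite[proof of Prop.~6.2]{HH} used linearly independent coefficients, and a
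similar comparison of intersection numbers, to make scaling numbers decrease
strictly. The first paragraph of our proof reproves \cite[Lem.~1.5.1]{Ale}.
Lemmas~\ref{neg.lem}--\ref{triv.lem} are well known for varieties.
\end{ack}

\section{Scaling by a general exceptional divisor}

\begin{defn}[Steps of the program, following {\cite[Def.~1]{Kol}}]
\label{mmp.defn}
Let $g:X\to Y$ be a projective, birational morphism of normal, Noetherian
schemes. Given $\R$-Cartier divisors $K_X+\Theta$ and $H$, put
$$
L_t:=K_X+\Theta+tH,
$$
and suppose that $L_{r_0}$ is $g$-ample for some $r_0>0$. The
{\it $(X,\Theta)$-MMP with scaling of $H$} produces models $g_j:X^j\to Y$,
beginning with $X^1=X$. A superscript $j$ denotes birational transform on $X^j$;
a prime divisor that has been contracted has transform $0$.

The program {\it terminates} with $X^j$ if $L^j_0$ is $g_j$-nef. Otherwise let
$r_j$ be the least $t$ for which $L^j_t$ is $g_j$-nef, so that $0<r_j<r_{j-1}$.
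A {\it $j$th step} is a diagram
$$
X^j\stackrel{\phi_j}{\longrightarrow} Z^j
\stackrel{\psi_j}{\longleftarrow} X^{j+1}
\eqno{(\ref{mmp.defn}.1)}
$$
of normal schemes, projective and birational over $Y$, such that
\begin{enumerate}\setcounter{enumi}{1}
\item $L^j_{r_j}\sim_{\R}\phi_j^*A_j$ for some $A_j$ that is ample over $Y$,
\item $\ex(\psi_j)$ contains no divisor, and
\item $L^{j+1}_{r_j-\epsilon}$ is ample over $Y$ for all small $\epsilon>0$.
\end{enumerate}
Using two values of $\epsilon$ in (4), we see that $H^{j+1}$ and $L^{j+1}_0$ are
$\R$-Cartier. By (2--3) we have $L^{j+1}_{r_j}\sim_{\R}\psi_j^*A_j$. Since
$L^j_t$ is $g_j$-ample for some $t>r_j$ and $L^{j+1}_t$ is $g_{j+1}$-ample for
some $t<r_j$, it follows that
\begin{enumerate}\setcounter{enumi}{4}
\item $H^j$ is $\phi_j$-ample and $-H^{j+1}$ is $\psi_j$-ample.
\end{enumerate}
Finally, $\phi_j$ is not an isomorphism, because $L^j_{r_j}$ is not $g_j$-ample.
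\end{defn}

By a {\it curve} we mean an integral, closed, 1-dimensional subscheme of the
fiber over some point of $Y$, closed or not. By Zariski's main theorem, each of
$g_j,\phi_j,\psi_j$ has connected fibers, and its exceptional set is the closure
of the union of the curves that it contracts. We also use that relative
ampleness is an open and numerical condition, and that ample plus nef is ample;
see \cite[Sec.~2]{Kee} for Noetherian bases.

\begin{thm}[Koll\'ar]\label{main.thm}
Let $g:X\to Y$ be a projective, birational morphism of normal, Noetherian
schemes, $E_1,\dots,E_n$ its exceptional prime divisors and $E$ their sum. Let
$\Theta$, $E_\Theta=\sum e_iE_i$ and $H=\sum h_iE_i$ be $\R$-divisors such that
\begin{enumerate}
\item[(i)] every $E_i$ is $\Q$-Cartier and the pair $(X,\Theta)$ is dlt,
\item[(ii)] $E_\Theta\equiv_g K_X+\Theta$,
\item[(iii)] every $h_i$ is negative and $\ex(g)=\supp E$,
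\item[(iv)] some $r_0>0$ makes $K_X+\Theta+r_0H$ ample over $Y$, and
\item[(v)] $h_1,\dots,h_n$ satisfy no nontrivial linear relation over
$F:=\Q(e_1,\dots,e_n)$.
\end{enumerate}
Set $D_t:=E_\Theta+tH$. Then every step {\rm(\ref{mmp.defn}.1)} of the
$(X,\Theta)$-MMP with scaling of $H$ has the following properties.
\begin{enumerate}
\item $\ex(\phi_j)$ lies in $\supp E^j$, and one of two cases occurs.
\begin{enumerate}
\item $\ex(\phi_j)$ is a prime divisor and $\psi_j$ is an isomorphism.
\item $\phi_j$ is small, and $E^j$ has components $E^j_k, E^j_l$ for which
$-E^j_k$ and $E^j_l$ are $\phi_j$-ample.
\end{enumerate}
\item Every $E^{j+1}_i$ is $\Q$-Cartier.
\item For all small $\epsilon>0$, the divisor $D^{j+1}_{r_j-\epsilon}$ is
$g_{j+1}$-ample, and its support is $\ex(g_{j+1})$.
\end{enumerate}
If the program terminates with $X^m$, then in addition
\begin{enumerate}\setcounter{enumi}{3}
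\item $E^m_\Theta\leq 0$, and $\supp E^m_\Theta$ is a union of fibers of $g_m$;
\item $g_m$ is an isomorphism, provided that $E^m_\Theta\geq 0$ and
$\supp E_\Theta=\supp E$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2--5), which do not depend on the type of the steps. Let $X^j$ be
any model reached by the program.

\medskip
{\it Assertion (2).} Write $H^j=\sum a_\nu B_\nu$ with $a_\nu\in\R$ and $B_\nu$
Cartier. By (v) there is a $\Q$-linear map $\lambda:\R\to\Q$ that sends a given
$h_i$ to $1$ and the others to $0$. Applying $\lambda$ to the coefficient of
every prime divisor gives $E^j_i=\sum\lambda(a_\nu)B_\nu$, which is
$\Q$-Cartier.

\medskip
{\it Assertions (3--5).} Now $L^j_0-E^j_\Theta$ is $\R$-Cartier, so (ii) and
Lemma~\ref{triv.lem} give $D^j_t\equiv_{g_j}L^j_t$ for every $t$. If $D^j_t$ is
$g_j$-nef, then
$$
\text{$D^j_t\leq 0$, and every curve that meets $\supp D^j_t$ is contained in it.}
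\eqno{(\ref{main.thm}.6)}
$$
Indeed, the inequality is the negativity lemma (Lemma~\ref{neg.lem}), and a
curve violating the second claim would have $(D^j_t\cdot C)<0$.

If $D^j_t$ is $g_j$-ample, as it is for some $t$, then every curve meets its
support. Hence
$$
\ex(g_j)\subset\supp D^j_t\subset\supp E^j\subset\ex(g_j).
$$
Together with (\ref{mmp.defn}.4), this proves (3). For $j=m$ and $t=0$,
(\ref{main.thm}.6) gives (4), since any two closed points of a fiber are joined
by a chain of curves. In case (5) we get $E^m_\Theta=0$. No $e_i$ is zero, so
$\ex(g_m)=\supp E^m$ is empty.

\medskip
{\it Assertion (1).} Put $r:=r_j$ and let $C$ be a curve contracted by $\phi_j$
{\it or by} $\psi_j$. Intersection numbers are taken on the model that contains
$C$. Then $(D_r\cdot C)=0$, so $(E_\Theta\cdot C)=-r(H\cdot C)$, which is
nonzero by (\ref{mmp.defn}.5). Therefore
$$
-\frac1r=\sum_{i=1}^n c_ih_i,
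\qquad\text{where}\quad c_i:=\frac{(E_i\cdot C)}{(E_\Theta\cdot C)}.
\eqno{(\ref{main.thm}.7)}
$$
The $c_i$ lie in $F$ by (2). So, by (v), they are determined by $r$: they depend
neither on $C$ nor on the side on which $C$ lies.

In particular $E^j_i\equiv_{\phi_j}-rc_iH^j$ for every $i$. Since $r>0$ and the
$h_i$ are negative, some $c_k$ is positive. Then $-E^j_k$ is $\phi_j$-ample, so
$\ex(\phi_j)\subset E^j_k$.

If $\ex(\phi_j)=E^j_k$, then $E^{j+1}_k=0$, and a curve contracted by $\psi_j$
would give $c_k=0$. So there is no such curve, and we are in case (1.a).

Otherwise $\phi_j$ is small. By (\ref{main.thm}.6), a curve that is not
contained in $\supp D^j_r$ is disjoint from it, hence is contracted by $\phi_j$.
Thus $\ex(g_j)\subset\supp D^j_r\cup\ex(\phi_j)$, which forces $E^j_k$ to appear
in $D^j_r\leq 0$. For a curve $C$ contracted by $\phi_j$ we have
$(D_r\cdot C)=0$ and $(E_k\cdot C)<0$, so $(E_l\cdot C)>0$ for some $l$. Then
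$c_l<0$ and $E^j_l$ is $\phi_j$-ample. This is case (1.b).
\end{proof}

We used the negativity lemma (cf.\ \cite[3.39]{KM}) and one of its standard
consequences. Proofs are included because $Y$ is only assumed to be normal and
Noetherian. Both statements are applied to one connected component at a time.

\begin{lem}\label{neg.lem}
Let $f:W\to V$ be a projective, birational morphism of integral, Noetherian
schemes, with $V$ normal. Let $G$ be an $f$-nef, $\R$-Cartier divisor with
$f_*G=0$. Then $v(G)\leq 0$ for every discrete valuation $v$ of the function
field that has a center on $W$. In particular, $G\leq 0$ if $W$ is normal.
\end{lem}

\begin{proof}
We may take $V$ to be affine. Choose an ample Cartier divisor $A$ on $W$. After
subtracting the divisor of a suitable regular function on $V$, we have
$f_*A\leq 0$. Write $G=\sum d_\nu G_\nu$, with the $G_\nu$ Cartier and the
$d_\nu$ linearly independent over $\Q$. Then $f_*G_\nu=0$ for every $\nu$, and
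$G$ is a limit of ample $\Q$-divisors $\epsilon A+\sum d'_\nu G_\nu$ with
$\epsilon>0$.

So it suffices to show that $v(M)\leq 0$ for a globally generated Cartier
divisor $M$ with $f_*M\leq 0$. The sections of $\OO_W(M)$ are rational functions
without poles on $V$, hence regular functions. Thus $\OO_W(M)\subset\OO_W$.
\end{proof}

\begin{lem}\label{triv.lem}
Let $X\dashrightarrow X'$ be a birational contraction between normal, integral
schemes that are projective over $Y$. Let $N$ be an $\R$-Cartier divisor on $X$
whose birational transform $N'$ is $\R$-Cartier. If $N$ is numerically trivial
over $Y$, then so is $N'$.
\end{lem}

\begin{proof}
Let $W$ be the closure of the graph, with projections $p:W\to X$ and
$q:W\to X'$. Then $G:=p^*N-q^*N'$ satisfies $q_*G=0$ and $G\equiv_q0$. By
Lemma~\ref{neg.lem} for $\pm G$, we have $v(G)=0$ for every $v$. Hence $G$ pulls
back to $0$ on a finite, birational cover of $W$, and the projection formula
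gives the claim.

For excellent $Y$, the normalization is such a cover. In general, write
$G=\sum d_\nu G_\nu$ as above, so that $v(G_\nu)=0$ for all $v$ and $\nu$. The
integral closure of a Noetherian domain is an intersection of discrete valuation
rings, by the Mori--Nagata theorem \cite[Sec.~4.10]{HS}. So the local equations
of the $G_\nu$ and their inverses are integral over $\OO_W$, and adjoining them
gives the cover.
\end{proof}

\subsection*{Comments on the two proofs}{\ }
\medskip

In \cite{Kol}, assertions (1--3) are proved together, one step at a time, and
(2--3) are checked separately for divisorial contractions and for flips. The
divisorial case has three stages. One uses that $D^j_{r_j}$ descends to an
$\R$-Cartier divisor on $Z^j$. One shows that its remaining coefficients
$e_i+r_jh_i$ are again linearly independent. One then deduces that the images of
the $E_i$ are $\Q$-Cartier, and so $X^{j+1}=Z^j$.

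Here these stages are replaced by reading (\ref{main.thm}.7) on $X^{j+1}$. No
descent is needed, the two linear algebra lemmas \cite[Lems.~3--4]{Kol} drop
out, and (2--5) require neither induction nor cases. The background results are
the same in both proofs. The negativity lemma is quoted in \cite{Kol}, and
Lemma~\ref{triv.lem} justifies the passage of (ii) from one model to the next,
which is implicit there.

The argument also shows that (2--5) need independence of the $h_i$ only over
$\Q$. The dlt assumption serves only to make $K_X+\Theta$ an $\R$-Cartier
divisor.

\section{Application to constructing the steps}

Theorem~\ref{main.thm} describes steps that are given. For 3-folds,
\cite[Thm.~9]{Kol} uses this description in order to construct $X^{j+1}$ once
$\phi_j$ is known. The same can be done with the present proof.

\begin{prop}\label{exist.prop}
Assume {\rm(\ref{main.thm}.i--v)}. Suppose that the program has reached $X^j$
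without terminating, and that there is a contraction $\phi_j$ as in
{\rm(\ref{mmp.defn}.2)}.
\begin{enumerate}
\item Either $\ex(\phi_j)$ is a component of $E^j$, or
{\rm(\ref{main.thm}.1.b)} holds.
\item In the first case, the $j$th step exists if and only if
$(\phi_j)_*D^j_{r_j}$ is $\R$-Cartier. This condition holds whenever
$K_X+\Theta\sim_{g,\R}E_\Theta$, as in \cite[Thm.~9]{Kol}.
\end{enumerate}
\end{prop}

\begin{proof}
In the proof of (\ref{main.thm}.1), the scheme $X^{j+1}$ was used only to show
that $\psi_j$ is an isomorphism. The rest of that proof gives (1).

The condition in (2) is necessary by Theorem~\ref{main.thm}. For the converse,
put $r:=r_j$ and denote birational transforms on $Z^j$ by a bar. We have
$\ex(\phi_j)=E^j_k$ with $c_k>0$, and (\ref{main.thm}.7) gives
$$
\bar D_r=\sum_{i=1}^n rh_i\,\bigl(\bar E_i-c_i\bar E_\Theta\bigr).
$$
The divisors in parentheses have coefficients in $F$. Choose an $F$-linear map
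$\R\to F$ that sends $rh_k$ to $1$ and the other $rh_i$ to $0$, and apply it to
the coefficients of $\bar D_r$. As in the proof of (\ref{main.thm}.2), the
result is $\R$-Cartier. It equals
$\bar E_k-c_k\bar E_\Theta=-c_k\bar E_\Theta$. Hence
$\bar H=r^{-1}(\bar D_r-\bar E_\Theta)$ is $\R$-Cartier, and
$\bar L_{r-\epsilon}\sim_{\R}A_j-\epsilon\bar H$ is ample over $Y$ for small
$\epsilon$. So $X^{j+1}:=Z^j$ completes the step.

Lastly, if $K_X+\Theta\sim_{g,\R}E_\Theta$, then $\bar D_r$ is $\R$-linearly
equivalent over $Y$ to $\bar L_r$, hence to $A_j$. So it is $\R$-Cartier.
\end{proof}

\begin{thebibliography}{KM98}

\bibitem[Ale15]{Ale}
V.~Alexeev, \emph{Moduli of weighted hyperplane arrangements}, Advanced Courses
in Mathematics, CRM Barcelona, Birkh\"auser, Basel, 2015.

\bibitem[HH20]{HH}
K.~Hashizume and Z.~Hu, \emph{On minimal model theory for log abundant lc
pairs}, J. Reine Angew. Math. \textbf{767} (2020), 109--159; arXiv:1906.00769.

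\bibitem[HS06]{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules},
London Math. Soc. Lecture Note Series, vol.~336, Cambridge University Press,
2006.

\bibitem[Kee03]{Kee}
D.~S. Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra
\textbf{259} (2003), 243--283; arXiv:math/0108068.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Kol21]{Kol}
J.~Koll\'ar, \emph{Relative MMP without $\Q$-factoriality}, Electron. Res. Arch.
\textbf{29} (2021), 3193--3203. Numbering as in arXiv:2012.05327.

\bibitem[VP21]{VP}
D.~Villalobos-Paz, \emph{Moishezon spaces and projectivity criteria},
arXiv:2105.14630, 2021.

\end{thebibliography}

\end{document}
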